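\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\tail}{\overline{\Phi}}

\begin{document}

\title{Optimal Finite-Key Length for Combined Quantum and Post-Quantum Security over Earth-Satellite Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Entanglement-based quantum key distribution (QKD) can be combined with the advanced encryption standard (AES) so that a message survives the failure of either primitive. Over Earth-satellite channels the blocks are short, and finite-size effects limit the key. In this work, we determine the finite-size cost of privacy amplification for the BBM92 protocol with unbiased qubit measurements, against general attacks. From $n$ sifted bits with error rate $Q$, the optimal $\varepsilon$-secure key length before the reconciliation cost is deducted is
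$n[1-h(Q)]-\sqrt{2nV(Q)}\,\Phi^{-1}(1-\varepsilon)+O(\log n)$, where $V(Q)=Q(1-Q)\log^2\frac{1-Q}{Q}$.
For fixed-length keys in the standard finite-key model, the remainder is $\frac12\log n+O(1)$. Explicit attacks supply the upper bounds. A closed-form key length, valid at every block size, supplies the lower bounds and gives a combined QKD-AES system a security proof under the failure of either primitive. At $10^4$ sifted bits, it certifies 35--43\% more key than the best published finite-key rates known to us. Only the classical post-processing has to change.
\end{abstract}

\section{Introduction}
QKD lets two distant parties grow a key whose secrecy does not depend on the computing power of an eavesdropper. In the entanglement-based BBM92 protocol~\cite{bbm92} the photon source need not be trusted, which makes it well suited to satellites~\cite{yin}. However, a satellite pass is brief and both downlinks are lossy. The key must therefore be drawn from short blocks, for which asymptotic rates are not valid~\cite{lim}.

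Real QKD hardware may also depart from its model, so it is prudent to add a layer of post-quantum cryptography (PQC). Rani \textit{et al.}~\cite{rani} demonstrated a BBM92 system in which the one-time pad (OTP) is followed by AES-256, and in which the reconciliation syndromes are encrypted as well. Their system spends half of the sifted bits on estimating the quantum bit error rate (QBER). Its key length comes from an asymptotic formula, and its security analysis was left to later work. Gupta \textit{et al.}~\cite{gupta} added finite-key bounds to the system. Tan, Regula and Tomamichel~\cite{trt} have since obtained the best finite-key rates that we know of for this family of protocols. These results are lower bounds, and they leave open how much key the data can support.

Our main contribution is to answer that question for the privacy-amplification step, with bounds that meet. Theorem~\ref{thm:sec} gives a closed-form key length for the combined system, secure against general attacks. Its finite-size loss is of order $\sqrt n$, whereas protocols that sacrifice a test sample lose order $n^{2/3}$ or more. Theorem~\ref{thm:opt} shows that the coefficient of $\sqrt n$ is optimal, and it determines the optimal fixed key length up to an additive constant. To our knowledge, no matching second-order converse was previously known for BBM92 or BB84 under general attacks. The work is theoretical, and our numerical values are direct evaluations of the formulas proved here.

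Section~\ref{sec:bg} reviews earlier work. Section~\ref{sec:setup} specifies the post-processing and the channel model. Section~\ref{sec:res} states, proves and discusses the results, and Section~\ref{sec:con} concludes.

\section{Background}\label{sec:bg}
\subsection{Quantum Key Distribution}
Security proofs for BBM92 commonly bound the \textit{phase errors}, which are the disagreements that Alice and Bob would have seen in the conjugate basis~\cite{sp}. The finite-key framework of~\cite{tl} estimates them from a disclosed test sample, and its statistics were sharpened in~\cite{lim,mannalath}. In that framework, an estimate that fails with probability $p$ adds about $\sqrt p$ to the security parameter. The square root is now known to be avoidable~\cite{dupuis,shen,rt}. This fact underlies the rates of~\cite{trt}, which are reported there to exceed those from R\'enyi entropy accumulation~\cite{arqand}.

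The test sample is also avoidable. Fung, Ma and Chau~\cite{fmc} reconcile first, count the errors exactly, and take key from both bases. We adopt their ordering of these steps. Jiang and Wang~\cite{jiang} recently combined such an ordering with a linear dependence on $p$ for a different protocol, and proved a conditional first-order optimality result. Gaussian estimates and variable key lengths for BB84 appear in~\cite{hayashi,ht}. Second-order rates under collective attacks are studied in~\cite{khatri}, and the optimal second-order rate of privacy amplification for a \textit{known} independent and identically distributed (i.i.d.) state is given in~\cite{shen,rt}. In our problem the state is unknown and arbitrarily correlated, so estimation and hashing have to be optimized together.

\subsection{Post-Quantum Cryptography}
The PQC primitive of~\cite{rani} is AES-256 with pre-shared keys, which is believed to resist quantum attacks~\cite{bonnetain}. We use it in counter mode and never repeat a counter. We write $\varepsilon_{\rm AES}$ for the best advantage in distinguishing its key stream from uniform bits, given the resources needed to run the adversary and the protocol.

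\subsection{Combined Systems}
QKD and PQC can be combined by mixing their keys~\cite{dowling,garms} or by encrypting twice~\cite{rani,gupta}. We keep the second design, whose robustness follows from standard cascade arguments~\cite{mm} once the QKD key is proved secure. Encrypting the syndrome with an OTP goes back at least to~\cite{lo}. Rani \textit{et al.} observed that encrypting it with AES lengthens the key at the computational level of security. Our results quantify that gain and bound what even perfect concealment can achieve.

\section{System Setup}\label{sec:setup}
The optical arrangement is that of~\cite{rani}. A source sends one photon of each pair to Alice and the other to Bob. Each receiver selects the $\{H,V\}$ or the $\{D,A\}$ basis with probability $1/2$.

Throughout, $\log$ has base two, $h$ is the binary entropy, $|\cdot|$ is the Hamming weight, and
\[
V(q)=q(1-q)\log^2\frac{1-q}{q}.
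\]
The standard normal law has density $\varphi$ and upper tail $\tail=1-\Phi$. We define $z_\varepsilon$ by $\tail(z_\varepsilon)=\varepsilon$.

\subsection{Post-processing}
The classical channel is assumed to be authenticated with information-theoretic security. Its failure probability adds to the security parameter~\cite{pr}. As in the works with which we compare, the authentication key is not deducted. Two further independent pre-shared keys are used for AES, one for parity bits and one for data.

\paragraph{Basis Sifting} After all detections are recorded, Alice and Bob keep the $n$ coincidences with matching bases $\bth\in\F^n$. Bob holds $\bx\in\F^n$ and Alice holds $\bx\oplus\be$. No bits are disclosed for testing.

\paragraph{Error Correction} Bob sends the encrypted syndrome $\bH\bx$, where $\bH$ is a fixed $r\times n$ binary matrix. Alice computes $\bH\be$. From this vector alone she either produces an estimate $\hat\be$ or aborts. Belief-propagation decoding of a low-density parity-check code can be run in this form.

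\paragraph{Verification} Bob sends a uniformly random $\tau\times n$ Toeplitz matrix $\bU$ and the encrypted tag $\bU\bx$. Alice aborts unless $\bU\hat\be=\bU\be$. In total, $m=r+\tau$ parity bits have been sent.

\paragraph{Error Counting} Alice corrects her string and announces $k=|\hat\be|$. The session aborts unless $k$ lies in a preset set $\mathcal K\subseteq\{0,\dots,n-1\}$.

\paragraph{Privacy Amplification} Both parties apply a public, uniformly random $L_k\times n$ Toeplitz matrix. We call the output the \textit{gross key}, and its first $\ell_k=L_k-m$ bits the \textit{net key}. A nonpositive length means an empty key.

\paragraph{Encryption and Decryption} The data are padded with the net key and then encrypted with AES. Bob reverses the two operations. The pad is never skipped, because data sent under AES alone would not survive a break of AES.

\subsection{Modeling Earth-Satellite Channels}\label{sec:model}
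The satellite and both downlinks are assigned to the adversary, Eve. We assume that the receivers perform ideal qubit measurements and that detection is independent of the basis. Conditioned on which pairs survive sifting, the $n$ pairs and Eve are then in an arbitrary joint state, and $\bth$ is uniform and independent of that state. As in~\cite{tl,trt}, we let Eve choose this state freely.

A key is \textit{$\varepsilon$-secure} if, for every attack, the final state is within trace distance $\varepsilon$ of an ideal state~\cite{pr}. The ideal state is obtained by replacing both keys with one fresh uniform string of the announced length. We denote this trace distance by $\Delta$.

We may give Eve a purification and expand the state in the Bell basis,
\begin{equation}\label{eq:bell}
\ket\Psi=\sum_{\bu,\bv\in\F^n}\ket{\Phi_{\bu,\bv}}\ket{\chi_{\bu,\bv}},\qquad
\ket{\Phi_{\bu,\bv}}=2^{-n/2}\sum_{\bx}(-1)^{\bv\cdot\bx}\ket{\bx\oplus\bu}_A\ket{\bx}_B .
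\end{equation}
Eve's vectors need not be orthogonal. Their squared norms form a probability distribution $p(\bu,\bv)$. Changing the basis of pair $i$ on both sides exchanges $u_i$ and $v_i$, up to a sign. Let $(\be,\bff)$ be $(\bu,\bv)$ with this exchange made wherever $\theta_i=1$. Then $\be$ is the bit-error pattern and $\bff$ is the phase-error pattern. For fixed $\bth$, the part of the measured state with error pattern $\be$ is
\begin{equation}\label{eq:cq}
\rho=2^{-n}\sum_{\bx}\proj{\bx}\otimes\proj{\omega_\bx},\qquad
\ket{\omega_\bx}=\sum_{\bff}(-1)^{\bff\cdot\bx}\ket{\chi_\bff},
\end{equation}
where $\chi_\bff=\pm\chi_{\bu,\bv}$ for the corresponding $(\bu,\bv)$.

\section{Results and Discussion}\label{sec:res}
\subsection{Main Results}
Fix $z>0$, $\gamma>0$ and $D>1$. For each $k\in\mathcal K$ choose $0<\alpha<\beta$, which may depend on $k$, such that
\[
D_k:=\frac{(\alpha+\beta)^2}{8(\beta-\alpha)}\ge D .
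\]
Define
\begin{gather}
Z_k=(1+e^{-\alpha})^{n-k}(1+e^{\beta})^{k},\qquad
\mu_k=\sqrt{\frac{\pi e^{\alpha}}{8(n-k)}}\,\coth\frac\alpha2,\nonumber\\
B_k=\ln Z_k+\alpha+\beta+D_kz^2+\ln(\mu_k/\gamma).\label{eq:B}
\end{gather}

\begin{theorem}[Combined security]\label{thm:sec}
Let the gross lengths be integers $L_k\le n-B_k/\ln2$, and put
\begin{equation}\label{eq:eps}
\varepsilon=2^{-\tau}+(1+\gamma)\left[\tail(z)+\frac{2\varphi(z)}{(D-1)z}+\frac12e^{-Dz^2/2}\right].
\end{equation}
\begin{enumerate}
\item[(i)] In the model of Section~\ref{sec:model}, the net key is $\varepsilon$-secure against an unbounded Eve who knows both AES keys.
\item[(ii)] In the same model, the gross key is $\varepsilon$-secure if the $m$ parity bits are concealed by an OTP. If they are concealed by AES, a computationally bounded Eve distinguishes the real from the ideal gross key with advantage at most $\varepsilon+2\varepsilon_{\rm AES}$.
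\item[(iii)] If Eve learns or chooses the QKD keys, the data retain the chosen-plaintext security of the AES layer.
\end{enumerate}
\end{theorem}

For the converse, a \textit{scheme} means any post-processing in which Bob's key is a function of $\bx$, $\be$, $\bth$ and independent public randomness. The function need not be linear. Communication may be two-way, and it may be perfectly concealed at no cost. With $k=|\be|$, put
\begin{equation}\label{eq:N}
\mathcal L(k)=n\,[1-h(k/n)]-z_\varepsilon\sqrt{2nV(k/n)} .
\end{equation}

\begin{theorem}[Optimal gross length]\label{thm:opt}
Fix $\varepsilon,Q\in(0,\frac12)$ and $0<Q_1<Q_2<\frac12$. There is a constant $C$ such that the following hold for all large $n$.
\begin{enumerate}
\item[(a)] For $\tau\ge\log n$, the conclusions of Theorem~\ref{thm:sec} hold with $L_k=\lfloor\mathcal L(k)-C\rfloor$ on the range $nQ_1\le k\le nQ_2$.
\item[(b)] No scheme that outputs at least $\mathcal L(k)+\frac12\log n+C$ bits whenever $nQ_1\le k\le nQ_2$ is $\varepsilon$-secure, even against i.i.d.\ attacks.
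\item[(c)] Let $k_0=\lfloor nQ\rfloor$. Let $L^*$ be the largest $L$ for which some $\varepsilon$-secure scheme outputs $L$ bits whenever $k\le k_0$. Then
\[
\left|L^*-\mathcal L(k_0)-\tfrac12\log n\right|\le C .
\]
\end{enumerate}
\end{theorem}

\subsection{Proof of Security}
The main tool is a hashing bound that is linear in the distribution of the phase errors. Because of this linearity, a general attack reduces to a single pattern $(\bu,\bv)$, and the key length may depend on $k$. The bound also avoids the additive cost of about $2\log(1/\varepsilon)$ bits in the leftover hash lemma of~\cite{trt}. Its first step is the usual symmetrization~\cite{rgk}, and the collision property that it uses is dual universality~\cite{th}.

\begin{lemma}\label{lem:hash}
Let $\rho$ have the form \eqref{eq:cq}, with $P(\bff)=\|\chi_\bff\|^2$. Let $\bM$ be any $m\times n$ binary matrix, let $\bT$ be a uniformly random $\ell\times n$ Toeplitz matrix, and put $t=2^{\ell+m-n}$. Let $d_\bT$ be the trace distance between the state of $(\bT\bx,\bM\bx,\text{Eve})$ and the same state with $\bT\bx$ replaced by an independent uniform string. For every ordering $R:\F^n\to\{1,\dots,2^n\}$ and every $\gamma>0$,
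\begin{equation}\label{eq:hash}
\E\,d_\bT\le(1+\gamma)\sum_\bff P(\bff)\min\left\{1,\sqrt{tR(\bff)/\gamma}\right\}.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: orthogonal vectors.} Replace each $\ket{\chi_\bff}$ by $\ket{\chi_\bff}\ket\bff$. If Eve measures the added register in the Hadamard basis and obtains $\mathbf a$, she is left with $2^{-n/2}\ket{\omega_{\bx\oplus\mathbf a}}$. This is the original state with Bob's string shifted by a known vector. The shift only permutes the values of $\bM\bx$ and of $\bT\bx$, so it leaves $d_\bT$ unchanged. Since a measurement cannot increase the trace distance, we may assume that the $\chi_\bff$ are orthogonal.

\textit{Step 2: collisions.} Let $W$ be the row space of $\bM$. Number its cosets $W_1,W_2,\dots$ in order of first appearance under $R$, so that $i\le R(\bff)$ for all $\bff\in W_i$. Put
\[
p_i=\sum_{\bff\in W_i}P(\bff),\qquad a_i=\min\{1,\sqrt{ti/\gamma}\}.
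\]
Let $W_\bT$ be the span of $W$ and the rows of $\bT$. Two indices are in the same \textit{class} if their cosets lie in one coset of $W_\bT$. Call $\bT$ \textit{deficient} if $\eta\bT\in W$ for some row vector $\eta\ne0$. For each $\eta\neq0$, the vector $\eta\bT$ is uniform on $\F^n$. A union bound over $\eta$ shows that $\bT$ is deficient with probability at most $t$. Likewise, two given distinct indices share a class with probability at most $t$.

\textit{Step 3: one class.} Suppose that $\bT$ is not deficient. Then $\bT\bx$ is uniform and independent of $\bM\bx$. Fix their values and a string $\bx_0$ consistent with them. The vectors $\nu_i=\sum_{\bff\in W_i}(-1)^{\bff\cdot\bx_0}\chi_\bff$ are orthogonal, with $\|\nu_i\|^2=p_i$. Averaging over $\bx_0+W^\perp$ shows that Eve's state given $\bM\bx$ is $\sum_i\proj{\nu_i}$. Averaging over $\bx_0+W_\bT^\perp$ shows that her state given both values is $\sum_J\proj{\nu_J}$, where $J$ runs over the classes and $\nu_J=\sum_{i\in J}\nu_i$. The difference of these states is the direct sum of the operators
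\[
Y_J=\proj{\nu_J}-\sum_{i\in J}\proj{\nu_i}.
\]
Each $Y_J$ is traceless and has at most one positive eigenvalue. Hence $\frac12\|Y_J\|_1$ is its largest eigenvalue. Let $i'$ be the smallest index in $J$, and let $\bar p$ be the total weight of the other indices in $J$. We have $Y_J\le\proj{\nu_J}-\proj{\nu_{i'}}$, and the right side acts on at most two dimensions. Computing its largest eigenvalue gives
\begin{equation}\label{eq:block}
\tfrac12\|Y_J\|_1\le\frac{\bar p+\sqrt{\bar p(\bar p+4p_{i'})}}2
\le a_{i'}p_{i'}+\left[1+\frac{(1-a_{i'})^2}{4a_{i'}}\right]\bar p .
\end{equation}
The last step uses $2\sqrt{\bar p(\bar p+4p_{i'})}\le\bar p/a_{i'}+a_{i'}(\bar p+4p_{i'})$.

\textit{Step 4: averaging.} For deficient $\bT$ we use the trivial bound $d_\bT\le\sum_ip_i$. In all cases, therefore, $d_\bT\le\sum_ig_ip_i$, where $g_i=1$ for deficient $\bT$ and $g_i$ is otherwise the coefficient in \eqref{eq:block}. The probability that $\bT$ is deficient or that $i$ is not first in its class is at most $ti$. Thus
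\[
\E g_i\le a_i+(1-a_i)\,ti+t\sum_{i'<i}\frac{(1-a_{i'})^2}{4a_{i'}} .
\]
The middle term vanishes if $a_i=1$, and otherwise equals $\gamma a_i^2(1-a_i)\le\gamma a_i/4$. In the last term only the indices $i'\le I:=\min\{i,\gamma/t\}$ contribute, each at most $\frac14\sqrt{t\gamma/i'}$. Their total is at most $\frac12\sqrt{t\gamma I}=\gamma a_i/2$. So $\E g_i\le(1+\gamma)a_i$, and \eqref{eq:hash} follows from $i\le R(\bff)$.
\end{proof}

We next choose the ordering. Given $\be$ of weight $k$ and a pattern $\bff$, let $j$ count the positions with $(e_i,f_i)=(0,1)$, and let $b$ count those with $(e_i,f_i)=(1,0)$. Let $R$ list the patterns $\bff$ by increasing score
\[
S(\bff)=\alpha j-\beta b ,
\]
with ties broken arbitrarily. The following count is a tilting argument of the kind used in~\cite[Lemma~47]{ppv}.

\begin{lemma}\label{lem:count}
For every $\bff$, $R(\bff)\le\mu_kZ_k\,e^{S(\bff)}$.
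\end{lemma}

\begin{proof}
Draw $\bff'$ with probability $e^{-S(\bff')}/Z_k$. Its counts $j'$ and $b'$ are independent, and $j'$ is binomial with $n-k$ trials and parameter $q=1/(1+e^\alpha)$. We have
\[
R(\bff)\le\#\{\bff':S(\bff')\le S(\bff)\}
=Z_ke^{S(\bff)}\,\E\!\left[e^{S(\bff')-S(\bff)}\,\mathbf 1\{S(\bff')\le S(\bff)\}\right].
\]
For fixed $b'$, the values of $S(\bff')$ are spaced by $\alpha$. The expectation is therefore at most $\max_i\Pr[j'=i]/(1-e^{-\alpha})$. For $|y|\le\pi$,
\[
|1-q+qe^{\mathrm iy}|^2=1-4q(1-q)\sin^2(y/2)\le e^{-4q(1-q)y^2/\pi^2}.
\]
Fourier inversion then gives $\max_i\Pr[j'=i]\le\sqrt{\pi/[8(n-k)q(1-q)]}$, which equals $\mu_k(1-e^{-\alpha})$.
\end{proof}

\begin{lemma}\label{lem:tail}
Fix $(\bu,\bv)$ and let $\bth$ be uniform. Put $w=j+b$ and $G=\max\{0,(j-b-2)/\sqrt w\}$, with $G=0$ if $w=0$. Then $\Pr[G>g]\le\tail(g)$ for all $g>0$, and
\begin{equation}\label{eq:score}
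S\le\alpha+\beta+D_kG^2 .
\end{equation}
\end{lemma}

\begin{proof}
The number $w=|\bu\oplus\bv|$ does not depend on $\bth$, and $b$ is binomial with $w$ trials and parameter $\frac12$. For integers $1\le i\le w/2$, the Zubkov--Serov inequality~\cite{zs} states that
\[
\Pr[b<i]\le\tail\Big(\sqrt{2w\,[1-h(i/w)]\ln2}\Big).
\]
By Pinsker's inequality, the argument of $\tail$ is at least $(w-2i)/\sqrt w$. Let $i$ be the largest integer strictly below $(w-g\sqrt w)/2$. The event $G>g$ is then the event $b<i$. It is empty if $i<1$, and otherwise has probability at most $\tail(g)$. For \eqref{eq:score}, write
\[
S=\tfrac{\alpha+\beta}2(j-b)-\tfrac{\beta-\alpha}2\,w\le\alpha+\beta+\tfrac{\alpha+\beta}2\,G\sqrt w-\tfrac{\beta-\alpha}2\,w
\]
and maximize the right side over $\sqrt w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sec}]
(i) Give Eve $\be$ and the parity bits in the clear, which can only increase $\Delta$. The distance then splits into a sum over $(\bth,\bU,\be)$. These variables determine $\hat\be$, the abort decision and the key length. Sessions that pass verification with $\hat\be\ne\be$ have total probability at most $2^{-\tau}$, and contribute at most that amount.

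In every other accepted session the keys agree and $k=|\be|$. Apply Lemma~\ref{lem:hash} with $\ell=\ell_k$, where $\bM$ consists of the rows of $\bH$ and $\bU$. Here $t=2^{L_k-n}\le e^{-B_k}$. Lemmas~\ref{lem:count} and~\ref{lem:tail} give
\[
tR(\bff)/\gamma\le e^{S-\alpha-\beta-D_kz^2}\le e^{D_k(G^2-z^2)}.
\]
Put $\psi(g)=\min\{1,e^{D(g^2-z^2)/2}\}$. Since $D_k\ge D$, summing over sessions gives
\[
\Delta\le2^{-\tau}+(1+\gamma)\,\E\,\psi(G),
\]
where $(\bu,\bv)$ has law $p$ and $\bth$ is uniform and independent of it. Lemma~\ref{lem:tail} holds for each $(\bu,\bv)$. Integration by parts therefore gives
\begin{equation}\label{eq:int}
\E\,\psi(G)\le\psi(0)+\int_0^z\psi'(g)\tail(g)\,dg
=\tfrac12\psi(0)+\tail(z)+\int_0^z\psi(g)\varphi(g)\,dg .
\end{equation}
On $[0,z]$ we have $\psi(g)\varphi(g)=\varphi(z)e^{-(D-1)(z^2-g^2)/2}$ and $z^2-g^2\ge z(z-g)$. The last integral is thus at most $2\varphi(z)/[(D-1)z]$, which proves \eqref{eq:eps}.

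(ii) With an OTP, the encrypted parity bits are uniform and independent of the keys and of the rest of Eve's view. The argument for (i) applies with $\bM$ empty and $\ell=L_k$, and $t$ is unchanged. Replacing the pad by the AES key stream changes Eve's output probability by at most $\varepsilon_{\rm AES}$ in each of the real and ideal experiments.

(iii) The AES data key is used nowhere else. An attack on the cascade therefore yields an attack on AES with the same advantage: simulate the QKD layer and add its key to each submitted plaintext.
\end{proof}

\subsection{Proof of Optimality}
The attacks rest on a dimension count. We write $(y)_+=\max\{y,0\}$.

\begin{lemma}\label{lem:attack}
Let Eve prepare \eqref{eq:bell} with $\ket{\chi_{\bu,\bv}}=\sqrt{p(\bu,\bv)}\,\ket{\bu,\bv}$, where $p$ depends only on $|\bu|+|\bv|$. Let $(\be,\bff)$ have law $p$, and put $k=|\be|$ and $s=|\bff|$. Any scheme that outputs at least $L_k$ bits whenever $k\in\mathcal K$ satisfies
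\begin{equation}\label{eq:attack}
\Delta\ge\E\left[\mathbf 1\{k\in\mathcal K\}\left(1-2^{n-L_k}\Big/\tbinom ns\right)_{\!+}\right].
\end{equation}
\end{lemma}

\begin{proof}
Exchanging $u_i$ and $v_i$ preserves $p$, so $(\be,\bff)$ has law $p$ for every $\bth$. Once $\bth$ is public, Eve measures $\be$ and $s$ on her register. Discard Alice's key and all messages except $\bth$ and the public randomness. If $k\in\mathcal K$, truncate Bob's key to $L_k$ bits. None of these operations increases the distance.

Condition on $\bth$, $\be$, $s$ and the public randomness. The string $\bx$ is then uniform, Eve's state is pure for each $\bx$, and her average state is maximally mixed in dimension $\binom ns$. The real state of the key and Eve is a mixture of $2^n$ pure states, so its rank is at most $2^n$. The ideal state is maximally mixed in dimension $2^{L_k}\binom ns$. The projector onto the support of the real state thus has probability one in the real case, and at most $2^{n-L_k}/\binom ns$ in the ideal case. Averaging gives \eqref{eq:attack}.
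\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
\textit{Part (a).} For $q=k/n$ choose
\begin{equation}\label{eq:choice}
\alpha=\alpha_0-\delta,\qquad\beta=\alpha_0+\delta,\qquad
\alpha_0=\ln\frac{1-q}q,\qquad\delta=\frac{\alpha_0z}{\sqrt{8nq(1-q)}} .
\end{equation}
Then $D_k=\alpha_0^2/(4\delta)=\Theta(\sqrt n)$ and $\mu_k=\Theta(n^{-1/2})$. Taylor's theorem gives $\ln Z_k=nh(q)\ln2+2nq(1-q)\delta+O(1)$. Both $2nq(1-q)\delta$ and $D_kz^2$ equal $\alpha_0z\sqrt{nq(1-q)/2}$. Hence
\begin{equation}\label{eq:expand}
n-\frac{B_k}{\ln2}=n[1-h(q)]-z\sqrt{2nV(q)}+\tfrac12\log n+\log\gamma+O(1),
\end{equation}
uniformly for $q\in[Q_1,Q_2]$ and $z\in[z_\varepsilon,z_\varepsilon+1]$. Take $\gamma=n^{-1/2}$ and $D=\min_kD_k$. The right side of \eqref{eq:eps} becomes $\tail(z)+O(n^{-1/2})$. This is at most the target $\varepsilon$ for $z=z_\varepsilon+\kappa/\sqrt n$, where $\kappa$ is a large enough constant. Substituting this $z$ in \eqref{eq:expand} proves (a).

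\textit{Part (b).} Let all the bits of $\bu$ and $\bv$ be independent, each equal to one with probability $q=(Q_1+Q_2)/2$. This attack is i.i.d., and $k$ and $s$ are independent binomial variables. Put
\[
y(k)=z_\varepsilon\sqrt{2k(1-k/n)},\qquad s_k=\lceil k+y(k)-\kappa\rceil,
\]
with a constant $\kappa$ to be chosen. By Stirling's formula and Taylor's theorem, there is a constant $C$, depending on $\kappa$, such that
\[
\log\tbinom n{s_k}\ge n-\mathcal L(k)-\tfrac12\log n-C\qquad(nQ_1\le k\le nQ_2).
\]
For a scheme as in (b), this gives $2^{n-L_k}\le\binom n{s_k}$. Put $\lambda=Q_2/(1-Q_2)<1$. For $s_k\le s\le nQ_2$, the ratio in \eqref{eq:attack} is then at most $\lambda^{s-s_k}$. Each value of $s$ has probability $O(n^{-1/2})$. The events $s>nQ_2$ and $k\notin[nQ_1,nQ_2]$ have exponentially small probability. Therefore
\[
\Delta\ge\Pr[s\ge k+y(k)-\kappa]-O(n^{-1/2}).
\]
The function $y$ is concave, so it lies below its tangent at $nq$, whose slope is $y'=O(n^{-1/2})$. The last event thus contains the event
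\[
(s-nq)-(1+y')(k-nq)\ge y(nq)-\kappa .
\]
The left side is a sum of $n$ bounded, centered i.i.d.\ terms with total variance $\sigma^2=2nq(1-q)+O(\sqrt n)$. The Berry--Esseen theorem gives $\Delta\ge\tail(z_\varepsilon-\kappa/\sigma)-O(n^{-1/2})$, with an implied constant independent of $\kappa$. For large enough $\kappa$, this exceeds $\varepsilon$ for all large $n$.

\textit{Part (c), lower bound.} Use the protocol of Section~\ref{sec:setup} with concealed parity bits, $\tau\ge\log n$, $\mathcal K=\{0,\dots,k_0\}$, and a code that corrects $k_0$ errors. Use the parameters \eqref{eq:choice} of $k_0$ for every $k\le k_0$, and let $D=D_{k_0}$. Take $L=\lfloor n-B_{k_0}/\ln2\rfloor$, with $B_{k_0}$ evaluated at $\gamma=1$.

We repeat the proof of Theorem~\ref{thm:sec}, but apply Lemma~\ref{lem:hash} with $\gamma_k=e^{-\alpha(k_0-k)}$ in sessions with $k$ errors. Since $Z_{k+1}/Z_k\ge e^\alpha$, we have $Z_k/\gamma_k\le Z_{k_0}$. Also $\mu_k\le\mu_{k_0}$. Hence $tR/\gamma_k\le e^{S-A}$, where $A=\alpha+\beta+Dz^2=\Theta(\sqrt n)$. With $\xi=\min\{1,e^{(S-A)/2}\}$ we obtain
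\[
\Delta\le2^{-\tau}+\E\,\xi+\E\left[\mathbf 1\{k\le k_0\}\,\gamma_k\,\xi\right].
\]
By \eqref{eq:score} and \eqref{eq:int}, $\E\,\xi\le\tail(z)+O(n^{-1/2})$.

For the last term, fix $(\bu,\bv)$. Outcomes with $S\le A/2$ contribute at most $e^{-A/4}$. If $S>A/2$, then $w-2b=j-b\ge S/\alpha>A/(2\alpha)$. Such a value of $b$ has probability at most $1/(w-2b+1)\le2\alpha/A$, because each of $b,b+1,\dots,w-b$ is at least as likely as $b$. Moreover, $k-b$ is the number of positions with $u_i=v_i=1$, which is fixed. Distinct values of $b$ therefore have distinct $k$, and these outcomes contribute at most
\[
\frac{2\alpha}{A}\sum_{k\le k_0}\gamma_k\le\frac{2\alpha}{A(1-e^{-\alpha})}=O(n^{-1/2}).
\]
So $\Delta\le\tail(z)+O(n^{-1/2})$. Choosing $z$ as in (a) and using \eqref{eq:expand} with $\gamma=1$ gives $L^*\ge\mathcal L(k_0)+\frac12\log n-O(1)$.

\textit{Part (c), upper bound.} Let $p$ be uniform on the patterns with $|\bu|+|\bv|=c$, where
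\[
c=2k_0+\big\lfloor z_\varepsilon\sqrt{2nQ(1-Q)}\big\rfloor-\kappa
\]
for an integer constant $\kappa$. Then $s=c-k$, and $k$ has the hypergeometric law $\binom nk\binom n{c-k}/\binom{2n}c$. Dropping the positive part in \eqref{eq:attack} gives
\begin{equation}\label{eq:conv}
\Delta\ge\Pr[k\le k_0]-2^{n-L}\sum_{k\le k_0}\tbinom nk\Big/\tbinom{2n}c .
\end{equation}
The variable $k$ has mean $c/2$ and variance $\sigma^2=nQ(1-Q)/2+O(\sqrt n)$. A hypergeometric variable is distributed as a sum of independent Bernoulli variables~\cite{vm}. The Berry--Esseen theorem therefore gives
\[
\Pr[k\le k_0]\ge\tail\big(z_\varepsilon-\kappa/(2\sigma)\big)-O(n^{-1/2}).
\]
For large $n$, the implied constant does not depend on $\kappa$. Fix $\kappa$ so that the right side is at least $\varepsilon+n^{-1/2}$. By Stirling's formula, and because the sum is within a constant factor of its last term,
\begin{align*}
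\log\sum_{k\le k_0}\tbinom nk&=nh(k_0/n)-\tfrac12\log n+O(1),\\
\log\tbinom{2n}c&=2nh(k_0/n)+z_\varepsilon\sqrt{2nV(k_0/n)}-\tfrac12\log n+O(1).
\end{align*}
If $\Delta\le\varepsilon$, the subtracted term in \eqref{eq:conv} is at least $n^{-1/2}$. This forces $L\le\mathcal L(k_0)+\frac12\log n+O(1)$.
\end{proof}

\subsection{Key Rates}
Table~\ref{tab} evaluates Theorem~\ref{thm:sec} with $z=6.45$, $\gamma=1/20$, $D=5$ and $\tau=40$. Since $\tail(z)\le\varphi(z)/z<5.73\times10^{-11}$, Eq.~\eqref{eq:eps} gives $\varepsilon<9.2\times10^{-11}$. The table lists the net key, which remains secure if AES is broken. For fixed $(\alpha,\beta)$ the quantity $B_k$ increases with $k$, so each row also covers all smaller error counts.

\begin{table}[ht]
\centering
\caption{Net key per sifted bit at $\varepsilon=10^{-10}$. The values of $B_k$ are upper bounds, and our rates are rounded down.}
\label{tab}
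\begin{tabular}{|c|c|c|c|c|c|c|l|}
\hline
$n$ & QBER & $k$ & $r$ & $(\alpha,\beta)$ & $B_k$ & This work & Earlier value\\ \hline
$2\times10^4$ & 1.6\% & 320 & 4000 & (3.60, 4.60) & 2364 & \textbf{0.627} & 0.341 (asymptotic formula of \cite{rani})\\
$2\times10^4$ & 6.27\% & 1254 & 10000 & (2.42, 2.77) & 5552 & \textbf{0.097} & 0.062 (\cite{gupta}, at $\varepsilon=10^{-9}$)\\ \hline
$10^4$ & 1\% & 135 & 1616 & (3.50, 5.10) & 1232 & \textbf{0.656} & 0.456 (\cite[Table 1]{trt})\\
$10^4$ & 2.5\% & 305 & 3374 & (2.95, 3.80) & 1946 & \textbf{0.377} & 0.279 (\cite[Table 1]{trt})\\
$10^5$ & 1\% & 1105 & 12119 & (4.20, 4.80) & 7496 & \textbf{0.770} & 0.671 (\cite[Table 1]{trt})\\
$10^5$ & 2.5\% & 2665 & 25300 & (3.40, 3.70) & 14001 & \textbf{0.544} & 0.488 (\cite[Table 1]{trt})\\ \hline
\end{tabular}
\end{table}

The first row uses the block size and the lowest QBER of~\cite{rani}, with a code of rate $0.8$ assumed for both entries. Our finite key exceeds even the asymptotic output of that system. The second row uses the block size, the QBER and the code rate $1/2$ of~\cite{gupta}.

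The last four rows use the block sizes, QBERs and security target of~\cite{trt}, where an honest run may abort with probability $0.01$. To respect this limit, we chose $k$ so that the Chernoff bound $e^{-nQ}(enQ/k)^k$ on the probability of more errors is below $0.005$. We charged ourselves generous syndromes of $2nh(Q)$ bits at $n=10^4$ and $1.5nh(Q)$ bits at $n=10^5$. A random linear code with such a syndrome fails on a pattern of weight at most $k$ with probability at most $2^{nh(k/n)-r}<2^{-500}$. The entries of~\cite{trt} use that paper's own reconciliation model, but the ranking is not sensitive to this difference. Our four rates remain higher for any $r$ up to $4.4$, $2.5$, $2.7$ and $1.8$ times $nh(Q)$, respectively.

The converse is already informative at these block sizes. For the second row, take the fixed-weight attack with $c=2814$ and keep only the term $k=1254$, $s=1560$ in \eqref{eq:attack}. Stirling's bounds show that this outcome has probability above $2.5\times10^{-10}$, and that $\log\binom{20000}{1560}>7895$. Together with Theorem~\ref{thm:sec}, this gives
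\[
11990\le L^*\le12105\qquad(n=20000,\ k_0=1254,\ \varepsilon=10^{-10}).
\]
The gross length from \eqref{eq:B} is thus within 1\% of the optimum.

\subsection{Discussion}
It is worth separating the sources of the gain. A test sample of $n'$ bits removes those bits and leaves an uncertainty of order $1/\sqrt{n'}$ in the error rate of the rest. The combined loss is at least of order $n^{2/3}$. Much of the improvement in Table~\ref{tab} comes from avoiding this loss, which the ordering of~\cite{fmc} already does. That analysis, however, allows a separate deviation in each basis. In the normal approximation, its loss is $2z\sqrt{nV(Q)}$, with $z$ the quantile of a probability of order $\varepsilon^2$. Inserting the hashing bound of~\cite{trt} would reduce $z$ to about $z_\varepsilon$, but the loss would still be $\sqrt2$ times that in \eqref{eq:N}. Our score treats both bases at once and removes this factor. Theorem~\ref{thm:opt} shows that no further factor can be removed by any proof technique.

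The results also clarify what syndrome encryption provides. It adds the $m$ bits between the net and the gross key, and our guarantee for those bits is only computational when AES is used. Even perfect concealment cannot raise an information-theoretically secure key above the limits of Theorem~\ref{thm:opt}.

The scope of these results is limited in three ways. First, we assume qubit measurements with unbiased bases at both receivers, whereas proofs based on uncertainty relations~\cite{tl,trt} need a characterized measurement at only one. Multi-photon events and detector mismatch require separate treatment. Second, optimality refers to the gross length. We do not claim that the net length is optimal, since added noise~\cite{rgk} or two-way processing can lower the net cost. In particular, our protocol gives no net key at the 13.6\% QBER reported in~\cite{rani}. Third, the attack in Theorem~\ref{thm:opt}(c) uses Eve's freedom, in the standard model, to choose the state of the sifted pairs. The i.i.d.\ attack in part (b) needs no knowledge of the sifting and applies directly to passive receivers. Between parts (a) and (b), a gap of $\frac12\log n+O(1)$ bits remains.

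\section{Conclusion}\label{sec:con}
We have given a finite-key security proof for a combined BBM92-AES system that covers the failure of either primitive. Its closed-form key length exceeds the earlier rates in every case compared, with no change to the optics. Before the reconciliation cost is deducted, the length is optimal to second order, and the fixed-length optimum is determined up to an additive constant. Natural next steps are to treat biased bases and imperfect detectors, and to run the new post-processing on satellite data.

\end{document}
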